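\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ot}{\widetilde O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Refine}{\textsc{Refine}}

\title{A Short Proof of Near-Optimal Cut Sparsification\\ in Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Mirrokni, and Woodruff recently proved that a $(1\pm\eps)$-cut
sparsifier of a weighted graph can be computed from a general turnstile
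stream with $\Ot(n/\eps^2)$ bits of space, $\Ot(1)$ update time, and
$\Ot(n/\eps^2)$ recovery time. Much of their proof is spent showing that
the dependent errors in the recovered edge weights cancel on every cut.

We prove the same theorem with an algorithm for which this question does
not arise. It underestimates the heavy edges, subtracts the
underestimates from the sketch, and subsamples the remainder. An
estimation error thus becomes part of the graph that is still to be
sparsified. The analysis consists of a heavy-hitter bound, one moment
inequality combined with cut counting, and two short inductions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A cut sparsifier of a weighted graph is a sparse reweighted subgraph in
which every cut keeps its weight up to a factor $1\pm\eps$. Bencz\'ur and
Karger~\cite{BK15} showed that $O(n\eps^{-2}\log n)$ edges suffice for any
graph on $n$ vertices. Ahn, Guha, and McGregor~\cite{AGM12} showed that
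for an unweighted graph a sparsifier can be decoded from $\Ot(n/\eps^2)$
linear measurements, and hence from a stream with deletions. Spectral
guarantees and fast decoding followed~\cite{KLM17,KMM20}.

These sketches handle weights by sorting the edges into weight classes as
they arrive. In a general turnstile stream this cannot be done, because a
weight is the sum of many signed updates and is unknown until the end.
Chen, Khanna, and Li~\cite{CKL22} gave the first sketch for this model,
of size $\Ot(n/\eps^3)$. Lin, Mirrokni, and Woodruff~\cite{LMW26} then
reached $\Ot(n/\eps^2)$, together with fast updates and recovery. For
$\eps>1/\sqrt n$, this matches the lower bounds of~\cite{ACK16,CKST19} up
to polylogarithmic factors.

The sketch of~\cite{LMW26} learns the weight of a sampled edge only to
within a constant factor. The authors arrange for these estimates to be
unbiased, and prove that their errors cancel on all cuts at once even
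though they share random signs. This requires three kinds of hash tables,
a martingale analysis of the layer at which an edge is selected, and a
tail bound for quadratic forms. It is natural to ask whether this work
can be avoided:
\begin{quote}
\emph{Can one reach the same bounds with weight estimates that are biased
and arbitrarily correlated?}
\end{quote}

\subsection{Our result}\label{sec:result}

We show that one can, and obtain a short proof of the main theorem
of~\cite{LMW26}. The graph $G=(V,E,w)$ has $n$ vertices and is presented
as $M$ integer updates of absolute value at most $U$. Its final weights
lie in $\{0,\ldots,U\}$. We write $\partial S$ for the set of vertex pairs
with exactly one endpoint in $S$, and $w(\partial S)$ for its weight.

\begin{theorem}\label{thm:main}
Suppose that $0<\eps<1$, $0<\delta<1/4$, and $M,U,1/\delta\le n^{O(1)}$.
Then there is a one-pass linear sketch that occupies $\Ot(n/\eps^2)$ bits,
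is updated in $\Ot(1)$ worst-case time, and is decoded in $\Ot(n/\eps^2)$
worst-case time. With probability at least $1-\delta$, the decoder outputs
a graph $H$ that puts positive weights on $O(n\eps^{-2}\log n)$ edges of
$G$ and satisfies
\[
 (1-\eps)\,w(\partial S)\le H(\partial S)\le(1+\eps)\,w(\partial S)
 \qquad\text{for all }S\subseteq V.
\]
\end{theorem}

The space bound includes all seeds and the decoder's workspace. The edge
bound in~\cite{LMW26} is $O(n\eps^{-2}\log^2n)$. Ours is smaller only
because we finish with an offline sparsification, which could be applied
to their output as well. We make no attempt to optimize the logarithmic
factors in space and time. Table~\ref{tab:comparison} compares the two
proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{6.6cm}p{5cm}@{}}
\toprule
Task & \cite{LMW26} & This paper\\
\midrule
Edge weights & selection, diagnostic, and estimation tables; tail bound
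 for shared signs & one heavy-hitter table\\
Sampling error & two-layer reduction; Bernstein's and Freedman's
 inequalities & one moment bound\\
Query cuts & separate coarse sketch along a regularization path; rounding,
 padding, and removal of artificial edges & the recurrence
 $Y\leftarrow H+Y/4$\\
Short seeds & generator for space-bounded computation, applied in two
 steps & $\Ot(n)$-wise independent signs\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab:comparison}
\end{table}

\paragraph{Results used.}
We use no lemma of~\cite{LMW26}. We quote four published theorems, none
of which is about sketches or streams. Projection counting~\cite{FHHP11}
and approximate Gomory--Hu trees~\cite{LNPS23} are also used
in~\cite{LMW26}. Fast hashing with high independence~\cite{CPT15} takes
the place of their pseudorandom generator. The Bencz\'ur--Karger
algorithm serves only to remove logarithmic factors from the output size.

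\subsection{Technical overview}\label{sec:overview}

Let $\lambda_e$ be the least weight of a cut that contains the pair $e$.

\paragraph{Reading edges through cuts.}
As in~\cite{AGM12,LMW26}, every vertex sketches its signed incidence
vector, so that the sketches of the vertices in $S$ add up to a sketch of
$\partial S$. A heavy-hitter table with $O(B)$ buckets per row then
estimates each edge of $\partial S$ to within $w(\partial S)/B$. Suppose
that we know a Gomory--Hu tree of a rough approximation of $G$. Querying
its $n-1$ cuts estimates every weight $w_e$ to within $O(\lambda_e/B)$.

\paragraph{Leaving the error in the sketch.}
Lower every estimate by its error bound, stopping at zero. This splits
the graph as $w=y+r$, where $y\ge0$ is sparse and explicit, and
$0\le r_e\le O(\lambda_e/B)$. We move $y$ to the output. The remainder $r$
is unknown, but all its edges are light compared with their connectivity.
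For $B=\Ot(1/\eps^2)$, cuts therefore barely change if we delete each edge
of $r$ with probability $1/2$ and double the others.

This operation replaces $r$ by $(1+\sigma)r$ for a random sign vector
$\sigma$. We can sketch the result, since a sketch of $(1+\sigma)w$ can be
kept during the stream and $(1+\sigma)y$ can be subtracted afterwards. So
we repeat the step. After $O(\log n)$ layers nothing remains, and the
output is \emph{exactly}
\[
 w+\sum_k\sigma_kr_k,
\]
where $r_k$ is the remainder at layer $k$. The estimation errors affect
only the vectors $r_k$, and $r_k$ is determined before $\sigma_k$ is used.
Their biases and correlations are therefore irrelevant.

\paragraph{Finding the query cuts.}
We analyze this procedure with the tree of any explicit graph $Y$ whose
cuts are at least those of $G$, however loose. Its output $H$ then errs by
at most a small multiple of $Y(\partial S)$ on each cut. It follows that
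$H+Y/4$ is again an upper bound on the cuts of $G$, and a tighter one
unless $Y$ was already within a constant factor. Starting from a very
heavy star, $O(\log n)$ repetitions give a sparsifier. The star is never
added to the sketch, so it never has to be removed from the output.

\subsection{Related work}\label{sec:related}

\paragraph{Peeling and halving.}
Setting the important edges aside, halving the rest, and repeating is a
known way to sparsify; see Koutis~\cite{Kou14}. Chen, Khanna, and
Li~\cite{CKL22} combine Koutis's scheme with heavy edges recovered from a
sketch of a weighted graph, and obtain spectral sparsifiers from
$\Ot(n^{6/5}\eps^{-4})$ measurements. This is the closest precedent for
our inner loop. Carrying an approximation error into the next round is
also familiar as error feedback in gradient compression~\cite{SCJ18}. Our
contribution is to show that these ideas, applied to underestimates read
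from Gomory--Hu cuts, give the near-optimal bounds for cuts.

\paragraph{Iterative refinement.}
Our outer loop is a simplified form of the regularization path
of~\cite{LMW26}, from which we take the heavy star and the use of
approximate Gomory--Hu trees. Chains of successively better
approximations appear earlier in~\cite{LMP13,KLM17}.

\paragraph{Other guarantees in turnstile streams.}
Estimating one fixed cut takes only $\Ot(n/\eps)$ bits~\cite{LNSW26}. In
the other direction, linear sketches for weighted spectral sparsification
need polynomially more measurements than those for
cuts~\cite{CKL22,CCY26}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Stream model and notation.}
Let $V=\{1,\ldots,n\}$ and let $P$ be the set of unordered vertex pairs.
The stream is fixed in advance. An update $(e,\Delta)$ adds $\Delta$ to
coordinate $e$ of a vector that is initially zero and may become negative
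along the way. The final vector is $w$, and $E$ is its support. We work in
the word RAM with $\Theta(\log n)$-bit words. The values
$n,\eps,\delta,M,U$ are known, and $\Ot$ hides powers of $\log n$.

A \emph{graph} is a nonnegative rational vector indexed by $P$, and its
edges are the pairs in its support. An \emph{explicit} graph is given as a
list of weighted edges. Products of vectors and the order $\le$ are
coordinatewise. We write $x(\partial S)=\sum_{e\in\partial S}x_e$, and
$x\preceq y$ if $x(\partial S)\le y(\partial S)$ for all $S$. The
connectivity of a pair $e$ in a graph $x$ is
$\lambda_x(e)=\min\{x(\partial S):e\in\partial S\}$.

Fix a large constant $c$. \emph{With high probability} means except with
probability $n^{-c}$. Hidden constants may depend on $c$.

\subsection{Cut counting and concentration}

\begin{theorem}[Projection counting {\cite[Theorem~2.3]{FHHP11}}]
\label{thm:count}
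Let $f$ be a connected graph with minimum cut $\lambda$, and let
$K\ge\lambda$ and $\alpha\ge1$. As $S$ ranges over the nonempty proper
subsets of $V$ with $f(\partial S)\le\alpha K$, the set
$\{e\in\partial S:f_e>0,\ \lambda_f(e)\ge K\}$ takes at most
$n^{2\alpha}$ values.
\end{theorem}

The cited statement is for integer weights, and the rational case follows
by scaling. We also need Khintchine's inequality. If $p$ is even and the
$\sigma_e$ are $p$-wise independent uniform signs, then for real $r_e$ and
$t>0$,
\begin{equation}\label{eq:moment}
 \Pp\Bigl(\Bigl|\sum_e\sigma_er_e\Bigr|>t\Bigr)
 \le\Bigl(\frac{p\sum_er_e^2}{t^2}\Bigr)^{p/2}.
\end{equation}
To see this, expand the $p$th moment. Monomials with an odd exponent
vanish, and the others only grow if the signs are replaced by independent
standard Gaussians. The moment is thus at most
$(p-1)!!\,(\sum_er_e^2)^{p/2}$, and Markov's inequality
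gives~\eqref{eq:moment}.

\subsection{Gomory--Hu trees and offline sparsification}

Root a tree on $V$ arbitrarily. Its \emph{tree cuts} are the vertex sets
of the $n-1$ subtrees rooted at the other vertices.

\begin{theorem}[{\cite[Theorem~1.4 of the full version]{LNPS23}}]
\label{thm:gh}
Let $Y$ be an explicit connected graph with $m$ edges and polynomially
bounded weight ratio. In $\Ot(m)$ time one can compute, with high
probability, a tree on $V$ and the weights $Y(\partial S)$ of its tree
cuts, such that every pair $e$ has a tree cut $S$ with $e\in\partial S$
and $Y(\partial S)\le2\lambda_Y(e)$.
\end{theorem}

Such a tree is a $2$-approximate Gomory--Hu tree in the sense
of~\cite{LP21}, and the numbers $Y(\partial S)$ are its edge weights.

\begin{theorem}[\cite{BK15}]\label{thm:bk}
Given an explicit graph with $m$ edges and $0<\eps<1$, in $\Ot(m+n)$ time
one can compute, with high probability, a positive reweighting of
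$O(n\eps^{-2}\log n)$ of its edges that preserves every cut within a
factor $1\pm\eps$.
\end{theorem}

\subsection{Randomness}

\begin{theorem}[{\cite[Corollary~1]{CPT15}}]\label{thm:hash}
For $q\le n^{O(1)}$, a randomized procedure selects a family of vectors in
$\{-1,1\}^P$ with the following properties. Selecting the family and
drawing a uniform member take $\Ot(q)$ time and bits of storage. Any
coordinate of the member can be computed in $\Ot(1)$ worst-case time. With
high probability over the selection, the coordinates of a uniform member
are $q$-wise independent uniform signs.
\end{theorem}

This is the cited corollary with universe size $u=n^c$, range size two,
and trade-off parameter $t=\lceil\log_2u\rceil$.

\section{The algorithm}\label{sec:algorithm}

If $\eps<1/n$, or if $n$ is below a suitable constant, then
$|P|=O(n/\eps^2)$. Storing $w$ in an array and returning $G$ then proves
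Theorem~\ref{thm:main}. So we assume $\eps\ge1/n$, and we round $\eps$
down to a power of two. This section describes a sketch and a recovery
procedure \Refine. Section~\ref{sec:nearlinear} chains $O(\log n)$ copies
of them.

\subsection{Parameters and query cuts}

Set
\begin{gather*}
 T=\lceil\log_2(n^3U)\rceil,\qquad Q=4^T,\qquad J=4T+2,\qquad
 L=\lceil(c+2)\log_2n\rceil,\qquad \gamma=\eps/12,\\
 \ell=\lceil(c+4)\log_2n+2\log_2J\rceil,\qquad q=2n\ell,\qquad
 \beta=16\,\ell\,(3LJ/\gamma)^2,\qquad B=8\beta.
\end{gather*}
Here $T,J,L,\ell=O(\log n)$, while $Q\le n^{O(1)}$, $q=\Ot(n)$, and
$B=\Ot(1/\eps^2)$.

\begin{definition}\label{def:guide}
A \emph{guide} is an explicit connected graph $Y$ with $w\preceq Y$, whose
weights are multiples of $1/Q$ and whose cuts have weight at most $Q$.
\end{definition}

The input to \Refine\ is a guide $Y$. The procedure first applies
Theorem~\ref{thm:gh} to $Y$. We call the resulting tree cuts the
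\emph{query cuts}, and give each the threshold
$t_S=\lfloor2Y(\partial S)/B\rfloor$.

\subsection{The table maintained at each vertex}\label{sec:table}

We use a standard heavy-hitter table~\cite{CM05a,CM05b}. Name the pairs by
strings of $O(\log n)$ bits. The table $\Phi z$ of a vector
$z\in\mathbb Z^P$ has $R$ rows, where $R=O(\log n)$ is odd and at least
$8(c+2)\ln n$. Each row has its own random affine map over $\mathbb F_2$,
which hashes the pairs into between $8B$ and $16B$ buckets. For every bit
position, a bucket holds two counters. One sums $z_e$ over the pairs in
the bucket whose name has a $0$ in that position, and the other over those
with a $1$. The two add up to the \emph{total} of the bucket.

To \emph{decode} $\Phi z$, let every bucket spell a string by choosing, in
each position, the bit whose counter is larger in absolute value, with
ties broken arbitrarily. A pair whose name is spelled is a
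\emph{candidate}. For a candidate $e$, let $\widehat z_e$ be the median of
the totals of its $R$ buckets. For all other pairs, let $\widehat z_e=0$.
Decoding takes $\Ot(B)$ time and gives an integer vector with at most
$16BR$ nonzero entries.

For a vector $x$ and a set $S$, define the vector $\chi_S(x)$ as follows.
Its entry at a pair $e\in\partial S$ is $x_e$ if the smaller endpoint of
$e$ is in $S$, and $-x_e$ otherwise. All other entries are zero. Then
$\chi_S(x)$ is linear in $x$, and
$\chi_S(x)=\sum_{v\in S}\chi_{\{v\}}(x)$.

For each \emph{layer} $k=0,\ldots,L-1$, draw a table map $\Phi_k$, and draw
a sign vector $\sigma_k$ by Theorem~\ref{thm:hash}. All these choices are
independent. Put
\[
 \pi_k=\prod_{j<k}(1+\sigma_j)\in\{0,2^k\}^P\qquad(0\le k\le L).
\]
The sketch consists of the tables $\Phi_k\,\chi_{\{v\}}(\pi_kw)$ for all
layers $k$ and vertices $v$. It is linear in $w$.

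\subsection{Recovery: subtract, peel, and halve}\label{sec:recovery}

The procedure keeps an explicit vector $s_k$, starting from $s_0=0$. The
graph that remains at layer $k$ is $x_k=\pi_kw-s_k$, which is never
written down. For $k=0,\ldots,L-1$, do the following.
\begin{enumerate}
\item \emph{Subtract.} Apply the entries of $-s_k$ as updates to the
tables of layer $k$, without the factor $\pi_k$. The table of $v$ becomes
$\Phi_k\chi_{\{v\}}(x_k)$.
\item \emph{Peel.} For each query cut $S$, add up the tables of its
vertices to get $\Phi_k\chi_S(x_k)$, and decode this to a vector
$\widehat z^{\,S}$. Define the graph $y_k$ by
\begin{equation}\label{eq:peel}
 (y_k)_e=\max\Bigl\{0,\ \max_S\bigl(|\widehat z^{\,S}_e|-t_S\bigr)\Bigr\}.
\end{equation}
\item \emph{Halve.} Set $s_{k+1}=(1+\sigma_k)(s_k+y_k)$.
\end{enumerate}
Return $\Refine(Y)=y_0+\cdots+y_{L-1}$. Since
$\pi_{k+1}=(1+\sigma_k)\pi_k$, we always have
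\begin{equation}\label{eq:recursion}
 x_0=w,\qquad x_{k+1}=(1+\sigma_k)\,r_k,\qquad\text{where }r_k=x_k-y_k.
\end{equation}

\section{Local sketch guarantees}\label{sec:local}

We first recall why the table works, and then deduce that peeling leaves a
remainder that is nonnegative and light.

\begin{lemma}[Heavy hitters]\label{lem:hh}
For each fixed $z\in\mathbb Z^P$, with high probability the decoding of
$\Phi z$ satisfies $\norm{\widehat z-z}_\infty\le\norm z_1/B$.
\end{lemma}
\begin{proof}
Put $\theta=\norm z_1/(2B)$. Call a row \emph{good} for $e$ if the other
entries of $z$ in the bucket of $e$ have $\ell_1$ norm at most $\theta$.
The expectation of this norm is at most $\theta/4$, so each row is good
with probability at least $3/4$. By Hoeffding's inequality, every pair has
a majority of good rows except with probability $|P|e^{-R/8}\le n^{-c}$.
In that case the median estimate of every candidate is off by at most
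$\theta$.

It remains to show that every $e$ with $|z_e|>2\theta$ is a candidate.
Consider its bucket in a good row. In each position, the counter that
includes $z_e$ has absolute value greater than $\theta$, and the other has
absolute value at most $\theta$. So this bucket spells $e$.
\end{proof}

\begin{lemma}[Peeling]\label{lem:peel}
Fix a guide $Y$, query cuts as in Theorem~\ref{thm:gh}, and an integer
graph $x_k\preceq2Y$. Except with probability $(n-1)n^{-c}$ over $\Phi_k$,
we have $0\le y_k\le x_k$ and $(r_k)_e\le\lambda_Y(e)/\beta$ for every
pair $e$.
\end{lemma}
\begin{proof}
We omit the index $k$. For a query cut $S$, the vector $z^S=\chi_S(x)$ has
$\norm{z^S}_1=x(\partial S)\le2Y(\partial S)$. By Lemma~\ref{lem:hh} and
integrality, we may assume that
$\norm{\widehat z^{\,S}-z^S}_\infty\le t_S$ for all $n-1$ query cuts. Then
$|\widehat z^{\,S}_e|-t_S\le|z^S_e|\le x_e$ for all $S$ and $e$, so
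$0\le y\le x$.

Given $e$, take a query cut $S$ with $e\in\partial S$ and
$Y(\partial S)\le2\lambda_Y(e)$. Here $|z^S_e|=x_e$, so
$y_e\ge|\widehat z^{\,S}_e|-t_S\ge x_e-2t_S$. Hence
$r_e\le2t_S\le8\lambda_Y(e)/B=\lambda_Y(e)/\beta$.
\end{proof}

\section{Preserving all cuts}\label{sec:allcuts}

\subsection{Halving a light remainder}

The next lemma is the connectivity-sampling argument of~\cite{FHHP11},
with a moment bound in place of a Chernoff bound. There are only $2^n$
cuts, so moments of order $\Ot(n)$ are enough.

\begin{lemma}[Halving]\label{lem:halve}
Fix a guide $Y$ and a graph $r\preceq2Y$ with $r_e\le\lambda_Y(e)/\beta$
for all $e$. Let $\sigma$ be a vector of $q$-wise independent uniform
signs. With high probability,
\[
 |(\sigma r)(\partial S)|\le(\gamma/L)\,Y(\partial S)
 \qquad\text{for all }S\subseteq V.
\]
\end{lemma}
\begin{proof}
Put $\eta=\gamma/(3L)$, so that $\beta=16\ell J^2/\eta^2$. The graph
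$f=Y+r$ contains all edges of $r$ and satisfies $Y\preceq f\preceq3Y$. In
particular, $r_e\le\lambda_f(e)/\beta$, and it suffices to bound
$|(\sigma r)(\partial S)|$ by $\eta f(\partial S)$.

The minimum cut $\lambda$ of $f$ is at least $1/Q$, and every cut has
weight at most $3Q<2^J\lambda$. We may therefore partition the edges of
$f$ and the nonempty proper subsets of $V$ into the classes
\[
 E_j=\{e:f_e>0,\ 2^j\lambda\le\lambda_f(e)<2^{j+1}\lambda\},\qquad
 \mathcal C_i=\{S:2^i\lambda\le f(\partial S)<2^{i+1}\lambda\},
\]
where $0\le i,j<J$. If $S\in\mathcal C_i$, then $\partial S$ meets $E_j$
only for $j\le i$.

Fix $j\le i$, and put $K=2^j\lambda$, $\alpha=2^{i-j}$, and
$a=\min\{\alpha,n\}$. Consider the sets $F=\partial S\cap E_j$ for
$S\in\mathcal C_i$. These cuts have weight less than $2\alpha K$, so
Theorem~\ref{thm:count} shows that there are at most $n^{4\alpha}$ such
sets. There are also at most $2^n$, and hence at most $n^{4a}$. Each
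satisfies
\[
 \sum_{e\in F}r_e^2\le\frac{2K}{\beta}\sum_{e\in F}f_e
 \le\frac{4\alpha K^2}{\beta}.
\]
Inequality~\eqref{eq:moment} with $p=2a\ell\le q$ gives
\[
 \Pp\Bigl(\Bigl|\sum_{e\in F}\sigma_er_e\Bigr|>\frac{\eta\alpha K}{J}\Bigr)
 \le\Bigl(\frac{8a\ell J^2}{\alpha\beta\eta^2}\Bigr)^{a\ell}
 \le2^{-a\ell}.
\]
The probability that this happens for some $F$ is at most
$(n^42^{-\ell})^a\le n^{-c}/J^2$. So with high probability it happens for
no $i$, $j$, and $F$. For $S\in\mathcal C_i$, summing over the at most $J$
values of $j$ and using $\alpha K=2^i\lambda$ then gives
$|(\sigma r)(\partial S)|\le\eta2^i\lambda\le\eta f(\partial S)$.
\end{proof}

\subsection{Correctness for a given guide}

\begin{proposition}\label{prop:refine}
Fix a guide $Y$. Except with probability $2nL\cdot n^{-c}$, the output
$H=\Refine(Y)$ is an integer graph whose edges lie in $E$, and
\[
 |H(\partial S)-w(\partial S)|\le\gamma\,Y(\partial S)
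 \qquad\text{for all }S\subseteq V.
\]
\end{proposition}
\begin{proof}
Fix the tree and the $L$ families from Theorem~\ref{thm:hash}, and assume
that all have their stated properties. This fails with probability at most
$(L+1)n^{-c}$. Let
\[
 g_k=x_k+y_0+\cdots+y_{k-1}
\]
be the remaining graph plus the output so far. By~\eqref{eq:recursion},
$g_0=w$ and $g_{k+1}=g_k+\sigma_kr_k$. We show by induction on $k$ that
\begin{equation}\label{eq:invariant}
 0\le x_k\le\pi_kw\qquad\text{and}\qquad
 |g_k(\partial S)-w(\partial S)|\le(k\gamma/L)\,Y(\partial S)
 \quad\text{for all }S,
\end{equation}
where each step fails with probability at most $n\cdot n^{-c}$. The case
$k=0$ is trivial.

Fix the randomness of the layers before $k<L$, and
assume~\eqref{eq:invariant}. This fixes the integer graph $x_k$. As all
$y_j$ are nonnegative, $x_k\le g_k\preceq w+\gamma Y\preceq2Y$. The map
$\Phi_k$ is still random, so Lemma~\ref{lem:peel} gives
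$0\le r_k\le x_k$ and $(r_k)_e\le\lambda_Y(e)/\beta$. Now fix $\Phi_k$ as
well, which fixes $r_k$. The signs $\sigma_k$ are still random, so
Lemma~\ref{lem:halve} bounds $|(\sigma_kr_k)(\partial S)|$ by
$(\gamma/L)Y(\partial S)$. Moreover,
$0\le x_{k+1}\le(1+\sigma_k)x_k\le\pi_{k+1}w$. This
proves~\eqref{eq:invariant} for $k+1$.

Each coordinate of $\pi_L$ is nonzero with probability $2^{-L}$, so
$\pi_L=0$ except with probability $|P|2^{-L}\le n^{-c}$. Then $x_L=0$ and
$H=g_L$, which gives the bound on cuts. The edges of $H$ lie in $E$
because $y_k\le x_k\le\pi_kw$. The failure probabilities add up to at most
$(L+1+nL+1)n^{-c}\le2nL\cdot n^{-c}$.
\end{proof}

\section{Near-linear-time implementation}\label{sec:nearlinear}

\subsection{Improving the guide}

The full algorithm maintains $T+1$ independent copies of the sketch,
numbered $0,\ldots,T$. Let $Y_0$ be a spanning star in which every edge has
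weight $n^2U$. After the stream, compute
\[
 H_i=\Refine(Y_i)\ \text{ on copy }i,\qquad Y_{i+1}=H_i+\tfrac14Y_i
 \qquad(i=0,\ldots,T).
\]
Finally, apply Theorem~\ref{thm:bk} to $H_T$ with accuracy $\eps/4$, and
output the result.

\begin{lemma}\label{lem:outer}
Except with probability $2nL(T+1)n^{-c}$, the graphs $Y_0,\ldots,Y_T$ are
guides, the edges of $H_T$ lie in $E$, and
$|H_T(\partial S)-w(\partial S)|\le(\eps/4)\,w(\partial S)$ for all $S$.
\end{lemma}
\begin{proof}
We show by induction on $i\le T$ that $Y_i$ is connected, has weights that
are multiples of $4^{-i}$, and satisfies
\begin{equation}\label{eq:outer}
 w\preceq Y_i\preceq2w+2^{-i}Y_0.
\end{equation}
Since $w(\partial S)\le n^2U/4$ and $Y_0(\partial S)\le(n-1)n^2U$, these
properties bound every cut of $Y_i$ by $n^3U\le Q$. They therefore imply
that $Y_i$ is a guide. They hold for $i=0$, because every nontrivial cut
of $Y_0$ has weight at least $n^2U$.

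The graph $Y_i$ is independent of copy $i$, so
Proposition~\ref{prop:refine} applies to it. As $\gamma\le1/4$, we get
$w-Y_i/4\preceq H_i\preceq w+Y_i/4$, and hence
\[
 w\preceq Y_{i+1}\preceq w+\tfrac12Y_i\preceq2w+2^{-i-1}Y_0.
\]
The other two properties pass to $Y_{i+1}$ because $H_i$ is an integer
graph. This completes the induction.

Apply Proposition~\ref{prop:refine} once more, to $Y_T$. Since
$2^T\ge n^3U$, inequality~\eqref{eq:outer} gives
$Y_T(\partial S)\le2w(\partial S)+1$. If $w(\partial S)\ge1$, the error of
$H_T$ on this cut is at most
$3\gamma\,w(\partial S)=(\eps/4)\,w(\partial S)$. Otherwise
$w(\partial S)=0$, and then $H_T(\partial S)=0$ because the edges of $H_T$
lie in $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Space.}
There are $(T+1)Ln$ tables, each with $\Ot(B)$ counters. During the
stream, a counter has absolute value at most $2^LMU\le n^{O(1)}$. Each map
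$\Phi_k$ is stored in $\Ot(1)$ bits and each sign vector in $\Ot(n)$ bits.
The total is $\Ot(nB)=\Ot(n/\eps^2)$ bits, and the same bound holds for
the time to initialize the sketch.

\paragraph{Update time.}
An update $(e,\Delta)$ requires $L$ signs per copy, which determine all
the coefficients $(\pi_k)_e$. In each layer it changes $O(R\log n)$
counters at the two endpoints of $e$. This takes $\Ot(1)$ time in the
worst case.

\paragraph{Recovery time.}
Consider a run in which none of the failure events above occurs. Each
$y_k$ has at most $16nBR$ edges. Hence all the vectors $s_k$, $H_i$, and
$Y_i$ have $\Ot(nB)$ nonzero entries. By~\eqref{eq:invariant}, the entries
of $x_k$ and $s_k$ lie between $0$ and $2^LU$. Together with
Definition~\ref{def:guide}, this shows that all numbers we form have
$O(\log n)$ bits.

Each tree is thus computed in $\Ot(nB)$ time. In each layer, subtracting
and halving cost $\Ot(1)$ per nonzero entry. One bottom-up pass over the
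tree forms the tables of all query cuts in $\Ot(nB)$ time, and decoding
them takes as long. The maxima in~\eqref{eq:peel} are found by sorting the
candidates. There are $(T+1)L=O(\log^2n)$ layers in all, and the call to
Theorem~\ref{thm:bk} takes $\Ot(nB)$ time. So recovery uses
$\Ot(n/\eps^2)$ time and workspace. To make these bounds hold on every
run, we stop and return the empty graph as soon as a run exceeds them or
produces a number that is too long.

\paragraph{Correctness.}
By Lemma~\ref{lem:outer} and Theorem~\ref{thm:bk}, the output is a
positive reweighting of $O(n\eps^{-2}\log n)$ edges of $G$. It changes
each cut by a factor between $(1-\eps/4)^2\ge1-\eps$ and
$(1+\eps/4)^2\le1+\eps$. The failure probability is at most
$(2nL(T+1)+1)n^{-c}$. Since $1/\delta\le n^{O(1)}$, this is at most
$\delta$ when the constant $c$ is large enough.\qed

\end{document}
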